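# Quadrant walks and Tutte's invariants: a formal proof of differential algebraicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Bousquet-Mélou and Raschel proved that nine models of quadrant walks with an infinite group have a D-algebraic generating function. Their proof, like later ones, solves the model with elliptic functions, and then studies how these functions vary with the length variable.

We give a short proof that stays within formal power series. All invariants are rational functions of a single one, and differentiating it in two ways produces two new invariants. The two resulting identities imply D-algebraicity in all three variables. The first also leads to the known expression of the generating function in terms of Weierstrass' function, with no boundary value problem.

## 1. Introduction

Let $\mathcal S\subset\{-1,0,1\}^2$ be a set of steps, or *model*. Let $q(i,j;n)$ count the walks in $\mathbb N^2$ that go from $(0,0)$ to $(i,j)$ with $n$ steps of $\mathcal S$, and set
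$$Q(x,y)=\sum_{i,j,n\ge0}q(i,j;n)\,x^iy^jt^n .$$
This series is *D-algebraic* if, in each of the variables $x,y,t$, it satisfies a non-trivial polynomial differential equation with coefficients in $\mathbb Q$.

**Nine models.** There are 79 essentially different models [4], of which 56 have an infinite group and a series that is not D-finite. Bernardi, Bousquet-Mélou and Raschel proved that $Q$ is nevertheless D-algebraic for the nine models of Table 1 below [1, Thm. 6.1]. They deduced this from an integral-free expression for $Q(0,y)$ [1, Thm. 5.7]. We reprove both results.

**Earlier proofs.** The proof in [1] rests on the analytic theory of [10, 16]. For fixed $t$, the series $Q(0,y)$ is continued to a domain bounded by a quartic curve, and a boundary value problem is solved with a conformal gluing function. One must then show that $\wp$, its periods and its argument all depend D-algebraically on $t$.

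Hardouin and Singer [12], Dreyfus [7] and Elvey Price [9] treat more general, weighted models; see also [8]. They uniformize the kernel curve and continue the series to its universal cover. For the variable $t$, the most direct treatment we know is [7], which again relies on the dependence of $\wp$ on its periods.

**Contents of the paper.** Our proof of D-algebraicity uses no convergence, analytic continuation, uniformization or special function. It has three steps.

- The invariants form a field $k(w)$, where $k=\mathbb Q((t))$ and $w$ is a simple transform of $Q(0,y)$ (Section 2).
- The squared derivative of $w$ along the kernel curve is an invariant. This gives a differential equation in $y$, with at most five unknown series in $t$ as coefficients (Section 3).
- Up to terms of lower order, some $t$-derivative of $w$ is an invariant too. Comparing the two equations shows that the unknown series, and then $Q$, are D-algebraic (Section 4).

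Along the way we obtain a brief proof for the algebraic models of [1]. Section 5, which is not needed for D-algebraicity, derives the integral-free expression.

**Where the ideas come from.** Invariants are due to Tutte [17], and have given differential equations for coloured maps [2, 17]. The decoupling pairs, the invariant $S-G$ and the argument of Lemma 2.2 come from [1]. Formal invariants were developed further in [3], and our description of them as an intersection of two fields is in the spirit of patching [11].

An equation equivalent to (3.1) is derived in [1] from that of $\wp$. Buchacher and Hardouin have announced a differential analogue of Tutte's method [6]. We have not been able to compare it with Section 3, and we claim no priority for the idea of differentiating invariants along the kernel curve.

Section 4 adapts Manin's device of applying a Picard–Fuchs operator to an abelian integral with a moving endpoint [15]. The operator is found by a dimension count, as in [14]. We know of no earlier use of this device for quadrant walks.

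Besides linear algebra and transcendence degrees, Sections 2–4 use three textbook facts:

- power series rings over a field are factorial;
- the Weierstrass preparation theorem;
- in characteristic $0$, an element of a field is algebraic over a subfield if and only if it is killed by every derivation vanishing on that subfield [13, Ch. VIII, §5].

## 2. The kernel and its invariants

### 2.1. Decoupling

Let $\chi=\sum_{(i,j)\in\mathcal S}x^iy^j$. The *kernel* is
$$K=xy(t\chi-1)=a(x)y^2+b(x)y+c(x),$$
and $K_x,K_y,K_t$ denote its partial derivatives. Let $d_x=b^2-4ac\in\mathbb Q[x,t]$, and define $d_y\in\mathbb Q[y,t]$ symmetrically. Throughout, $z$ stands for $x$ or $y$. The polynomial $d_z$ has degree at most $4$ in $z$. Modulo $t$, we have $K\equiv-xy$ and $d_z\equiv z^2$.

Classifying walks by their last step gives
$$K\,Q=R(x)+S(y)-S(0)-xy,\tag{2.1}$$
where $R(x)=K(x,0)Q(x,0)$ and $S(y)=K(0,y)Q(0,y)$. For each model of Table 1, a direct expansion shows that $F(x)+G(y)-xy=\mu\,(1/t-\chi)$.

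| # | steps | $F(x)$ | $G(y)$ | $\mu$ |
|---|---|---|---|---|
| 1 | ↑ → ← ↙ | $\frac xt-x^2-1$ | $-\frac1y$ | $x$ |
| 2 | ↑ → ↖ ↙ | $\frac xt-x^2$ | $-y-\frac1y$ | $x$ |
| 3 | ↑ ↗ ↓ ← | $\frac1t-\frac1x$ | $-y-\frac1y$ | $1$ |
| 4 | ↑ → ↘ ← | $\frac1{x^2}-\frac1{tx}-x+1$ | $\frac yt-y^2+\frac1y$ | $y-\frac1x$ |
| 5 | ↑ → ↗ ↙ ← | $T-\frac1x$ | $-\frac T{1+y}-y$ | $\frac y{1+y}$ |
| 6 | ↑ ↓ ↗ ↙ ← | $\frac{x-t}{t(1+x)}$ | $-\frac1y$ | $\frac x{1+x}$ |
| 7 | ↑ → ↖ ← ↙ | $\frac xt-x^2-1$ | $-y-\frac1y$ | $x$ |
| 8 | ↑ → ↓ ← ↗ | $\frac1t-x-\frac1x$ | $-y-\frac1y$ | $1$ |
| 9 | ↑ → ↓ ↖ ↘ | $\frac{T^2}{(1+x)^2}-\frac{T(T+1)}{1+x}-\frac1x-x+T$ | $\frac1{ty}-\frac1{y^2}+Ty-y^2$ | $\frac{xy+1/y}{1+x}-\frac{Tx}{(1+x)^2}$ |

*Table 1. The nine models and the decoupling pairs of [1]. Here $T=1+1/t$.*

After exchanging $x$ and $y$ in models 5 and 9, all nine have the following properties. Sections 2–4 use nothing else about them.

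- **(H1)** The steps do not all lie in a closed half-plane bounded by a line through the origin.
- **(H2)** We have $xy=F(x)+G(y)$ modulo $K$, where $F,G$ are rational and their denominators are products of factors $t$, $z$, $1+z$. The function $G$ has a simple pole at $0$. If $F$ has a pole at $0$, then $K(0,0)=0$.

Note that $K(0,0)=0$ just means that ↙ is not a step.

### 2.2. Computing modulo the kernel

**Lemma 2.1.** *The kernel is prime in $\mathbb Q[[x,y,t]]$, and $d_z$ is square-free in $\mathbb Q[[z,t]]$.*

*Proof.* Let $Y\in\mathbb Q[x,1/x][[t]]$ count walks in $\mathbb Z^2$ that start at $(0,0)$ and stop when they first reach ordinate $-1$, with $x$ marking the final abscissa. A first step decomposition gives $K(x,Y)=0$, so $d_x=(2aY+b)^2$.

By (H1), some sum of steps equals $(-m,0)$ with $m>0$. Taking the up steps first gives a walk that never goes below the axis, and this walk can be repeated. Hence the exponents of $x$ in $Y$ are not bounded from below. Thus $2aY+b\notin\mathbb Q[[x,t]]$, and $d_x$ is not a square in $\mathbb Q[[x,t]]$.

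Suppose $\pi^2$ divides $d_x$, with $\pi$ prime. Reduction modulo $t$ shows that $d_x/\pi^2$ is a unit whose constant term is a square. Then $d_x$ is a square, a contradiction. The same argument applies to $d_y$.

Suppose $K$ is a product of two non-units. Modulo $t$, one of them is $y$ times a unit, so it has a root $y=\varphi\in\mathbb Q[[x,t]]$. Then $d_x=(2a\varphi+b)^2$, again a contradiction. ∎

**Lemma 2.2 (The invariant lemma).** *If $A\in\mathbb Q[[x,t]]$, $B\in\mathbb Q[[y,t]]$ and $A-B=KC$ with $C\in\mathbb Q[[x,y,t]]$, then $A=B\in\mathbb Q[[t]]$.*

*Proof.* If $C\neq0$, let $t^nC_n(x,y)$ be its lowest term in $t$. The coefficient of $t^n$ in $A-B$ is then $-xyC_n$. But no monomial of $A-B$ involves both $x$ and $y$. So $C=0$. ∎

Let $\mathcal M$ be the fraction field of $\mathbb Q[[x,y,t]]/(K)$. By Lemma 2.2 it contains the fraction field $\mathcal M_z$ of $\mathbb Q[[z,t]]$, for $z=x$ and $z=y$. Both subfields contain $k=\mathbb Q((t))$. We also view $\mathcal M_y$ as a subfield of $k((y))$.

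A *point* of $\mathcal M_z$ is a prime $\pi\ne t$ of $\mathbb Q[[z,t]]$, taken up to units. By Weierstrass preparation we may take $\pi$ to be a distinguished polynomial in $z$. Hence its residue field is a finite extension of $k$, and $\pi$ does not divide $\partial\pi/\partial z$. Zeros, poles and orders refer to these points. Note that $1+z$ is a unit, and that an element without poles lies in $\mathbb Q[[z,t]][1/t]$.

**Definition 2.3.** An *invariant* is an element of the field $\mathcal M_x\cap\mathcal M_y$. Its *poles* are its poles in $\mathcal M_x$ together with its poles in $\mathcal M_y$.

By Lemma 2.2, *an invariant without poles belongs to $k$*.

### 2.3. One invariant generates all others

By (2.1) and (H2), we have in $\mathcal M$
$$S(y)-G(y)=F(x)-R(x)+S(0),\tag{2.2}$$
so this element is an invariant. Write $G=r/y+g+O(y)$ with $r,g\in\mathbb Q(t)$, and normalize it:
$$w=\frac{G(y)-g-S(y)+S(0)}{r}=\frac1y+O(y).\tag{2.3}$$
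The invariant $w$ has a simple pole at $y=0$. Its only other possible pole is $x=0$, and this requires $K(0,0)=0$.

**Proposition 2.4.** *Every invariant belongs to $k(w)$. An invariant whose poles are among those of $w$ belongs to $k[w]$.*

*Proof.* Let $f$ be an invariant whose poles are among those of $w$. After subtracting a polynomial in $w$, we may assume that $y=0$ is not a pole of $f$.

Suppose that $x=0$ is still a pole. Then $K(0,0)=0$, and $A(x)\equiv x^mB(y)$ modulo $K$ for some power series $A,B$ with $m\geq1$ and $A(0)\ne0$. Setting $x=y=0$ gives a contradiction. So $f$ has no pole, and $f\in k$.

Now let $f$ be any invariant, and $\pi$ a pole of $f$ that is not a pole of $w$. The value of $w$ at $\pi$ is algebraic over $k$, so some non-zero element of $k[w]$ vanishes at $\pi$. Multiplying $f$ by finitely many such elements brings us back to the first case. ∎

## 3. A differential equation in $y$

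### 3.1. Vector fields

A *vector field* is a derivation $\xi$ of $\mathcal M$ that obeys the chain rule on $\mathbb Q[[x,y,t]]$. It is given by three elements $\xi x,\xi y,\xi t$ of $\mathcal M$, subject only to
$$K_x\,\xi x+K_y\,\xi y+K_t\,\xi t=0.$$
Put $\Delta_x=K_y$ and $\Delta_y=-K_x$. In $\mathcal M$ we have $\Delta_z^2=d_z\ne0$. Hence $\xi z$ and $\xi t$ can be chosen freely, and they determine $\xi$.

Define $\partial_z$ and $D_z$ by
$$\partial_zz=1,\quad\partial_zt=0,\qquad D_zz=0,\quad D_zt=1.$$
They commute, since their commutator is a vector field that kills $z$ and $t$. On $\mathcal M_z$ they are the partial derivatives in $z$ and $t$. Thus $D_x$ and $D_y$ are two different $t$-derivatives, taken at fixed $x$ and at fixed $y$. The two sides are linked by the vector field
$$\delta:=\Delta_x\partial_x=\Delta_y\partial_y .$$

### 3.2. The equation

**Proposition 3.1.** *There is a square-free polynomial $P\in k[X]$, of degree $3$ or $4$, such that*
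$$d_x\,(\partial_xw)^2=d_y\,(\partial_yw)^2=P(w).\tag{3.1}$$
*Moreover $w\in k_1((y))$, where $k_1$ is the field generated by $t$ and the coefficients of $P$.*

*Proof.* Both products equal $(\delta w)^2$. This element is therefore an invariant, and its poles are among those of $w$. By Proposition 2.4 it equals $P(w)$ for a polynomial $P$. Let $\lambda y^e$ be the lowest term of $d_y$ in $y$. By Lemma 2.1, $e\le1$, and the leading term of $P$ is $\lambda X^{4-e}$.

Write $w=1/y+\sum_{j\ge1}c_jy^j$. Extracting the coefficient of $y^{j+e-3}$ in (3.1) expresses $(2j+4-e)\lambda c_j$ as a polynomial in $c_1,\dots,c_{j-1}$ over $k_1$. Hence $c_j\in k_1$ for all $j$.

Finally, suppose that $\Pi^2$ divides $P$, with $\Pi\in k[X]$ non-constant. The invariant $1/\Pi(w)$ is not in $k$, so it has a pole. That is, $\Pi(w)$ has a zero of order $m\geq 1$ at a point $\pi$ of some $\mathcal M_z$, and $w$ is regular there. The derivative $\Pi'(w)\,\partial_zw$ has order $m-1$ at $\pi$, so $\partial_zw$ has order at most $m-1$. As $d_z$ is square-free, $d_z(\partial_zw)^2$ has order at most $2m-1$. But $P(w)$ has order at least $2m$. ∎

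### 3.3. Rigidity

The next lemma concerns the linearization of (3.1).

**Lemma 3.2 (The rigidity lemma).** *Let $V\in y\,k[[y]]$ and $C\in k[X]$ satisfy*
$$2d_y\,(\partial_yw)(\partial_yV)-P'(w)\,V=C(w).\tag{3.2}$$
*If $V\in k(w)$, then $V=0$ and $C=0$.*

*Proof.* Write $V=B(w)$ with $B\in k(X)$. By (3.1), the equation reads $2PB'-P'B=C$.

Suppose that $B\sim\beta(X-s)^{-m}$ at some $s\in\bar k$, with $\beta\neq0$ and $m\ge1$. If $P(s)\neq0$, the left-hand side has a pole of order $m+1$. If $P(s)=0$, it is equivalent to $-(2m+1)\beta P'(s)(X-s)^{-m}$, and $P'(s)\ne0$. Both cases are impossible, so $B$ is a polynomial. Since $w\sim1/y$ and $B(w)=O(y)$, we get $B=0$. ∎

We will apply this lemma with an arbitrary derivation $\theta$ of the field $k$. We let $\theta$ act coefficientwise on $k((y))$ and on $k[X]$, and hence on $k(X)$. It commutes with $\partial_y$, and
$$\theta\big(B(w)\big)=(\theta B)(w)+B'(w)\,\theta w .$$
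Write $B$ in lowest terms with a monic denominator. Then $\theta B=0$ if and only if $\theta$ kills all the coefficients of $B$.

Here is a first application, which prepares for Section 4.

**Theorem 3.3.** *Assume (H1) and (H2). If some $J\in\mathbb Q(y,t)\setminus\mathbb Q(t)$ is an invariant, then $Q$ is algebraic.*

*Proof.* Write $J=B(w)$, and let $\theta$ vanish on $\mathbb Q(t)$. Then $\theta J=0$, so $V:=\theta w=-(\theta B/B')(w)$ lies in $k(w)$. By (2.3), $V\in y\,k[[y]]$. Applying $\theta$ to (3.1) gives (3.2) with $C=\theta P$. Hence $V=0$, and $\theta B=0$.

As $\theta$ is arbitrary, the coefficients of $B$ are algebraic over $\mathbb Q(t)$. So $w$ and $S(y)-S(0)$ are algebraic. In $\mathcal M$ we have $R(x)=xy-(S(y)-S(0))$, so $R$ is algebraic too. We conclude with (2.1). ∎

**Remark.** The decoupling pairs and rational invariants listed in [1, Tables 2–4] satisfy these hypotheses, up to exchanging $x$ and $y$. Our proofs are unchanged when the steps carry positive or indeterminate weights, provided these are adjoined to $\mathbb Q$. Hence Theorem 3.3 covers all eight algebraic models of [1], including Gessel's. It does not need the theory of equations with one catalytic variable [5].

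## 4. Differential algebraicity

**Theorem 4.1.** *Assume (H1) and (H2). Then $Q(x,y)$ is D-algebraic in $x$, $y$ and $t$. In particular, this holds for the nine models of Table 1.*

The obstacle is that $D_xw\neq D_yw$, so $t$-derivatives of invariants need not be invariants. We correct them with the help of a formal primitive of $dx/\Delta_x$.

### 4.1. A telescoping identity

Adjoin to $\mathcal M$ indeterminates $u=u_0,u_1,u_2,\dots$, and set
$$D_xu_i=u_{i+1},\qquad\partial_xu_i=D_x^i(1/\Delta_x).$$
The derivations $\partial_x$ and $D_x$ still commute. Every vector field is an $\mathcal M$-linear combination of these two, so it extends as well, and all commutation relations persist. We have $\delta u=1$, that is, $\partial_zu=1/\Delta_z$ for both values of $z$.

Let $\mathcal V_z=\mathbb Q(z,t)\cdot\Delta_z^{-1}$. Since $\Delta_z^2=d_z$, this space is stable under $\partial_z$ and $D_z$. Moreover $\partial_z$ is injective on it, because by Lemma 2.1, $d_z$ is not an element of $\mathbb Q(t)$ times a square in $\mathbb Q(z,t)$.

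The subfield $\mathcal R$ of $\mathcal M$ generated by $x,y,t$ equals $\mathbb Q(x,t)\oplus\mathcal V_x$. Hence the elements of $\mathcal R$ killed by $\delta$ are those of $\mathbb Q(t)$.

Let $\nabla$ be any vector field with $\nabla t=1$, so that $\nabla=D_z+(\nabla z)\partial_z$. Then, for $i\ge1$,
$$\Delta_z\,(\nabla^iu-D_z^iu)\ \in\ \nabla^iz+\mathbb Q(z,t)\big[\nabla z,\dots,\nabla^{i-1}z\big].\tag{4.1}$$
Indeed, the left-hand side is $\nabla z$ for $i=1$, and the induction step is
$$\nabla^{i+1}u-D_z^{i+1}u=\nabla(\nabla^iu-D_z^iu)+(\nabla z)\,D_z^i(1/\Delta_z).$$
Taking $\nabla=D_y$ and $z=x$ shows in particular that $D_y^iu-D_x^iu\in\mathcal R$.

**Lemma 4.2.** *There exist $n\ge1$, elements $\ell_1,\dots,\ell_n$ of $\mathbb Q(t)$ with $\ell_n=1$, and $v_x\in\mathcal V_x$, $v_y\in\mathcal V_y$, such that*
$$\sum_{i=1}^n\ell_iD_x^iu-v_x=\sum_{i=1}^n\ell_iD_y^iu-v_y.\tag{4.2}$$

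*Proof.* We impose seven homogeneous $\mathbb Q(t)$-linear conditions on eight unknowns $\ell_1,\dots,\ell_8$.

The fractions $A/(d_z^8\Delta_z)$, where $A\in\mathbb Q(t)[z]$ has degree at most $32$, form a space of dimension $33$. It contains $D_z^i(1/\Delta_z)$ for $i\le8$. It also contains the $30$ linearly independent elements
$$\partial_z\big(z^j/(d_z^7\Delta_z)\big),\qquad0\le j\le29.$$
So three conditions for each value of $z$ ensure that
$$\sum_i\ell_iD_z^i(1/\Delta_z)=\partial_zv_z\quad\text{for some }v_z\in\mathcal V_z.$$
This $v_z$ is unique, and it depends linearly on the $\ell_i$.

Under these six conditions, $\delta$ kills both sides of (4.2). Their difference lies in $\mathcal R$, hence in $\mathbb Q(t)$. Its vanishing is the seventh condition. Take a non-zero solution, and divide it by its last non-zero entry. ∎

### 4.2. An equation in $t$

Write $w_i=D_y^iw$ for the $i$th $t$-derivative of $w$, seen as a series in $y$ and $t$. Let $\mathcal A_i$ be the field generated over $\mathbb Q(y,t)$ by $w_0,\dots,w_{i-1}$ and all their $y$-derivatives.

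**Proposition 4.3.** *With $n$ as in Lemma 4.2, there exist $B\in k(X)$ and $\Lambda\in\mathcal A_n$ such that*
$$w_n=B(w)+\Lambda.\tag{4.3}$$

*Proof.* Since $\delta w\ne0$, there is a unique vector field $\nabla$ with $\nabla t=1$ and $\nabla w=0$. For both values of $z$ it equals $D_z-(D_zw/\partial_zw)\,\partial_z$. Hence it preserves both $\mathcal M_x$ and $\mathcal M_y$.

Subtract (4.2) from $\sum_i\ell_i\nabla^iu$. This shows that
$$M:=\sum_{i=1}^n\ell_i(\nabla^iu-D_z^iu)+v_z$$
does not depend on the choice of $z$. By (4.1),
$$\Delta_zM\in\nabla^nz+\mathbb Q(z,t)\big[\nabla z,\dots,\nabla^{n-1}z\big]\subset\mathcal M_z .$$
Therefore $M\,\delta w=(\Delta_zM)\,\partial_zw$ is an invariant. By Proposition 2.4 it equals $-B(w)$ for some $B\in k(X)$.

Now take $z=y$. We have $\nabla y=-w_1/\partial_yw$, and by induction $\nabla^iy\in-w_i/\partial_yw+\mathcal A_i$ for $i\geq 1$. Hence $(\Delta_yM)\,\partial_yw\in-w_n+\mathcal A_n$. ∎

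### 4.3. Proof of Theorem 4.1

Let $P_i$ be obtained by differentiating the coefficients of $P$ $i$ times in $t$. Let $k_n\subset k$ be the finitely generated field obtained by adjoining to $\mathbb Q(t)$ the coefficients of $P_0,\dots,P_{n-1}$. Since $w\in k_1((y))$, we have $\mathcal A_n\subset k_n((y))$.

*Step 1: the coefficients of $P_n$ and $B$ are algebraic over $k_n$.* Let $\theta$ be a derivation of $k$ vanishing on $k_n$. It kills $w$ and $\Lambda$, so (4.3) gives
$$V:=\theta w_n=(\theta B)(w)\in k(w).$$
By (2.3), $V\in y\,k[[y]]$. Differentiating $d_y(\partial_yw)^2=P(w)$ $n$ times in $t$ gives
$$2d_y\,(\partial_yw)(\partial_yw_n)-P'(w)\,w_n-P_n(w)\in k_n((y)).$$
Applying $\theta$, we obtain (3.2) with $C=\theta P_n$. The rigidity lemma yields $\theta B=0$ and $\theta P_n=0$. As $\theta$ is arbitrary, the claim follows.

*Step 2: a differential field of finite transcendence degree.* Let $\mathcal K$ be the set of elements of $\mathcal M$ that are algebraic over $k_n(y,w_0,\dots,w_{n-1})$. This field has finite transcendence degree over $\mathbb Q$, and it contains $x$. To show that a derivation preserves $\mathcal K$, it suffices to check that it maps $k_n$, $y$ and $w_0,\dots,w_{n-1}$ into $\mathcal K$.

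By (3.1), $\partial_yw\in\mathcal K$. The successive $t$-derivatives of (3.1) then give $\partial_yw_i\in\mathcal K$ for all $i<n$. So $\partial_y$ preserves $\mathcal K$, and $\mathcal A_n\subset\mathcal K$.

By Step 1 and (4.3), $\mathcal K$ contains $D_yk_n$ and $w_n$. So $D_y$ preserves $\mathcal K$. The same holds for $\partial_x$ and $D_x$, which are $\mathcal R$-linear combinations of $\partial_y$ and $D_y$.

*Step 3: back to $Q$.* By (2.3), $\mathcal K$ contains $S(y)-S(0)$, and hence $R(x)=xy-(S(y)-S(0))$. Thus each of these two series generates, together with all its partial derivatives, a field of finite transcendence degree over $\mathbb Q$. By (2.1), the same is true of $Q$. So the successive derivatives of $Q$ in any one variable are algebraically dependent over $\mathbb Q$. ∎

## 5. An integral-free expression

We now recover the formula of [1, Thm. 5.7] from (3.1). The model is one of the nine, oriented as in Table 1, and $t$ is a fixed real number in $(0,1/|\mathcal S|)$. Then $Q$, $R$ and $S$ converge for $|x|,|y|$ up to some bound larger than $1$.

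We quote one elementary fact [16, Sec. 3.2]. The polynomial $d_z$ has exactly two roots $z_1,z_2$ in the closed unit disc. They are real and simple, with $-1<z_1<z_2<1$ and $z_2>0$, and $d_z$ is negative between them.

Let $y_*$ be the double root of $K(x_2,y)$, and set
$$\omega_1=i\int_{y_1}^{y_2}\frac{dy}{\sqrt{-d_y}},\qquad\omega_3=\int_{y_2}^{y_*}\frac{dy}{\sqrt{d_y}},\qquad Z(y)=\frac12\int_{y_2}^y\frac{dy}{\sqrt{d_y}}.$$
We will see below that $\omega_3$ is real and positive. Let $\wp$ have periods $\omega_1$ and $\omega_3$. Near the closed unit disc, $Z$ is defined up to sign and multiples of $\omega_1$. Hence $W(y)=\wp(Z(y))$ is meromorphic there.

**Theorem 5.1.** *Let $p\in\{0,-1\}$ be the pole of $G$, and $\alpha$ a root of $K(0,y)$. Then, for $|y|\le1$,*
$$S(y)=G(y)+\frac{\kappa}{W(y)-W(p)}+\kappa'.\tag{5.1}$$
*For models 1 to 8, let $r$ be the residue of $G$ at $p$, and $g_0$ the constant term of $G$ at $\alpha$. Then $\kappa=-rW'(p)$, and*
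$$\kappa'=-g_0+\frac{rW'(p)}{W(\alpha)-W(p)}\quad\text{if }\alpha\ne p,\qquad\kappa'=-g_0-\frac{rW''(p)}{2W'(p)}\quad\text{if }\alpha=p.$$
*For model 9, we have $\kappa=W''(0)/2$ and $\kappa'=W^{(4)}(0)/(12W''(0))-1/t^2$.*

*Proof.* **The curve.** Choose $\rho<1$ such that $t\chi(\rho,\rho)<1$ and all $|z_i|<\rho$. Let $\mathbb D$ be the closed disc of radius $\rho$, and let $\mathcal C$ be the curve $K=0$ in $\mathbb D^2$. It is smooth, because the roots $x_i$ are simple. By Rouché's theorem, each $x$ of modulus $\rho$ is the first coordinate of exactly one point of $\mathcal C$, and this point has $|y|<\rho$. The symmetric statement also holds. So the boundary of $\mathcal C$ consists of two circles.

The region $\{x,y>0:t\chi\le1\}$ is compact and strictly convex in logarithmic coordinates, and $(\rho,\rho)$ is an interior point. The part of its boundary lying in $\mathbb D^2$ is an arc joining the two circles. Every component of $\mathcal C$ meets one of these circles, so $\mathcal C$ is connected.

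The lowest point of the region has ordinate $y_2$, and its leftmost point is $(x_2,y_*)$. Let $\gamma$ be the lower left boundary arc between them. Along $\gamma$, the integral of the form $dy/\Delta_y=dx/\Delta_x$ is $\pm\omega_3$. The points of $\gamma$ are minimal in the region for the componentwise order, so each has $x<\rho$ or $y<\rho$. Since $\gamma$ is connected, some subarc satisfies both inequalities.

**$W$ extends to the $x$-side.** The form above is holomorphic on $\mathcal C$, so its integrals over the two circles agree up to sign. Shrinking the circles onto $[x_1,x_2]$ and $[y_1,y_2]$ gives $\omega_1=i\int_{x_1}^{x_2}dx/\sqrt{-d_x}$. Hence
$$\widehat W(x)=\wp\Big(\frac{\omega_3}2+\frac12\int_{x_2}^x\frac{dx}{\sqrt{d_x}}\Big)$$
is meromorphic on $\mathbb D$. We have $\widehat W(x)=W(y)$ on $\gamma\cap\mathcal C$, and therefore on all of $\mathcal C$.

Every $e\in\mathbb C\cup\{\infty\}$ is a value of $W$ or of $\widehat W$ on $\mathbb D$. Otherwise, a homography sending $e$ to $\infty$ would turn them into non-constant holomorphic functions on $\mathbb D$ that agree on $\mathcal C$. The larger of their maximum moduli is attained on the boundary of one disc. It is then also attained inside the other disc, against the maximum principle.

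**$S-G$ is rational in $W$.** Let $J(y)$ and $I(x)$ be the two sides of (2.2). They agree on $\mathcal C$. The coefficients of $P$ are polynomials in $t^{\pm1}$ and in finitely many coefficients of $w$, so they converge, and (3.1) holds for our value of $t$.

Near $y_2$, the variable $y$ is an even function of $Z$. So $J=\phi(Z)$ for an even, non-constant germ $\phi$. By (3.1), $\phi'^2$ is a polynomial in $\phi$ of degree at most $4$. Classically, such a germ extends meromorphically to $\mathbb C$.

Continue the identity $J=\phi(Z)$ along $[y_1,y_2]$. Near $y_1$, the variable $y$ is an even function of $Z-\omega_1/2$, so $\phi(\omega_1-s)=\phi(s)$. Continue it also along $\gamma$, passing from $J$ to $I$ on the way. Near the endpoint, $x$ is an even function of $Z-\omega_3/2$, so $\phi(\omega_3-s)=\phi(s)$.

Thus $\phi$ is even with periods $\omega_1$ and $\omega_3$, and $\phi=\sigma(\wp)$ for a rational function $\sigma$. Hence $J=\sigma(W)$ and $I=\sigma(\widehat W)$.

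**$\sigma$ is a homography.** Each pole of $\sigma$ is the value of $W$ at a pole of $J$ in $\mathbb D$, or of $\widehat W$ at a pole of $I$ in $\mathbb D$. These poles can only be $y=0$ and $x=0$. If both occur, then $(0,0)\in\mathcal C$ by (H2), and $W(0)=\widehat W(0)$. So $\sigma$ has a single pole. It is simple, because $I$ or $J$ has a simple pole.

The identity $J=\sigma(W)$ extends to $|y|\le1$, and $\sigma(\infty)=J(y_2)$ is finite. This gives the form (5.1). Since $S$ has no pole at $p$, the polar part of $G$ gives $\kappa$. For model 9 it also forces $W'(0)=0$ and $W'''(0)=3W''(0)/t$. Finally $|\alpha|\le1$ and $S(\alpha)=0$, and expanding (5.1) at $\alpha$ gives $\kappa'$. ∎

**Remark.** Our $W$ is the gluing function of [1, 16]. The argument of $\wp$ used there vanishes at $y_2$ and has squared derivative $1/(4d_y)$, so it is $\pm Z$. The period $\omega_3$ is written there as an integral between the points above $x_1$ and $y_1$. The half-period translation that exchanges the points above $y_1,y_2$, and those above $x_1,x_2$, carries it to ours. By analytic continuation, (5.1) also holds on the domain used in [1].

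## 6. Final comments and questions

**Other models.** Theorem 4.1 holds for every model with positive rational weights that satisfies (H1) and (H2). The simple pole in (H2) is used to make $w$ generate the field of invariants. Some decoupling pairs for other starting points [1, Sec. 7] have no simple pole, and one would first have to construct a generator. We have not done so, and in this respect the analytic methods remain more general.

**Explicit equations in $t$.** These are asked for in [1, Sec. 8.3]. Finding the operator of Lemma 4.2 is a small problem of linear algebra over $\mathbb Q(t)$. Can the resulting system for the coefficients of $P$ be reduced to an equation of manageable size for $Q(0,0)$?
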